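\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\Large\textsf{\textbf{Poincar\'e series and roots of Coxeter elements \\ for graded singularities}}}
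\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\small
\textsc{Abstract}
We extend the Ebeling--Ploog formula for the Poincar\'e series of a Fuchsian singularity to all singularities with good $\CC^*$-action, in every dimension. For Gorenstein singularities the operators in the formula are roots of Coxeter transformations, and they lift to autoequivalences with no smoothability assumption. We also show that the Poincar\'e series of a normal surface singularity with good $\CC^*$-action is a quotient of characteristic polynomials of Coxeter elements if and only if the singularity is Gorenstein.
\end{quotation}

\section*{Introduction}

The coordinate ring $A$ of a singularity with good $\CC^*$-action is graded, and its Poincar\'e series $p_A$ is a rational function. Let $a$ be the degree of this function. Among normal surface singularities, the Fuchsian ones are those which are Gorenstein with $a=1$. For them, Ebeling and Ploog \cite{EP2} proved that $p_A=\Delta_+/\Delta_0$, where $\Delta_0$ and $\Delta_+$ are the characteristic polynomials of Coxeter elements of two lattices $V_0\subset V_+$. They also lifted these elements to functors when the singularity is negatively smoothable. Kleinian singularities and the Fuchsian ones of genus zero are treated in \cite{EP1}; for the latter see also \cite{LP1}. Lenzing \cite{L2} obtained the Fuchsian formula in every genus from the graded singularity category.

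In this paper we remove the hypotheses. To every $A$, of any dimension, we attach canonical groups $V_0$ and $V_+$ with operators $\tau_0$ and $\tau_+$ for which the formula holds (Theorem~\ref{thm:main}). The singularity need not be normal, isolated or Cohen--Macaulay. If it is Gorenstein, the operators are isometries and their $a$-th powers are the Coxeter transformations. For surfaces we make all of this explicit (Theorem~\ref{thm:surf}), and in the Fuchsian case we recover the lattices and isometries of \cite{EP2}. One consequence is a sharp bound for the number of zeros of $p_A$ in the unit disc. The lift to autoequivalences exists for all Gorenstein singularities of dimension at least two (Theorem~\ref{thm:functor}).

One may ask for Coxeter elements rather than roots of them. This is impossible in general if the denominator $\Delta_0$ is to be kept (Example~\ref{ex:E18}). If other lattices are allowed, then for normal surfaces it is possible exactly in the Gorenstein case, and Coxeter elements of simply laced Coxeter groups suffice (Theorem~\ref{thm:iff}).

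\section{Coxeter transformations}\label{sec:cox}

For an endomorphism $\sigma$ of a free abelian group $V$ of finite rank we write $\Delta_\sigma(t)=\det(1-t\sigma)$. Let $S$ be an integral bilinear form on $V$, fix $\eps=\pm1$, and put
\[ \langle v,w\rangle:=-S(v,w)-\eps S(w,v). \]
For $\eps=1$ this makes $V$ an even lattice. We call $c\colon V\to V$ a \emph{Coxeter transformation} of $(V,S)$ if $S(w,cv)=-\eps S(v,w)$ for all $v,w$. If $S$ is non-degenerate, then $c$ is unique, with matrix $-\eps S^{-1}S^T$. We need a block version of its classical factorisation.

\begin{lemma}\label{lem:prod}
Let $V=U_1\oplus\dots\oplus U_n$ with $S(U_j,U_l)=0$ for $j>l$. Let $T_j$ be endomorphisms such that $T_jv-v\in U_j$ and $S(y,T_jv-v)=\langle y,v\rangle$ for all $v\in V$ and $y\in U_j$. Then $c=T_1\dotsm T_n$ is a Coxeter transformation.
\end{lemma}

\begin{proof}
Put $v_j=T_{j+1}\dotsm T_nv$ and $x_j=T_jv_j-v_j\in U_j$, so that $v_j=v+\sum_{l>j}x_l$. For $y\in U_j$ we get $S(y,x_j)=\langle y,v_j\rangle=\langle y,v\rangle-\sum_{l>j}S(y,x_l)$. Hence $S(y,cv-v)=\langle y,v\rangle$, which is the claim.
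\end{proof}

\begin{example}\label{ex:blocks}
Let $\eps=1$. If $U_j=\ZZ e$ with $S(e,e)=1$, then $e$ is a root and we can take for $T_j$ the reflection $s_e(v)=v+\langle v,e\rangle e$. If $U_j=\ZZ E\oplus\ZZ u$ with
\begin{equation}\label{eq:block}
S(E,E)=1-g,\quad S(E,u)=-1,\quad S(u,E)=1,\quad S(u,u)=0,
\end{equation}
we can take the Eichler--Siegel transformation
\[ \psi_{u,E}(v)=v+\langle v,u\rangle E-\langle v,E\rangle u-(g-1)\langle v,u\rangle u. \]
When every block is of one of these two kinds, we call $c$ a \emph{Coxeter element}. Then $\det S=1$ and $\Delta_c(t)=\det(S+tS^T)$.
\end{example}

A \emph{diagram} $\Gamma$ is given by an upper unitriangular matrix $S$ with entries in $\{0,\pm1\}$. It is thus a Coxeter--Dynkin diagram with numbered vertices and simple edges, solid for the entry $-1$ and dashed for the entry $1$. We write $\Delta_\Gamma=\det(S+tS^T)$. If there are no dashed edges, this is the characteristic polynomial of a Coxeter element of a simply laced Coxeter group in its reflection representation.

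\section{The results: Poincar\'e series of graded singularities}\label{sec:results}

\subsection{The general formula}

By a \emph{graded algebra} we mean a finitely generated commutative $\CC$-algebra $A=\bigoplus_{k\ge0}A_k$ with $A_0=\CC$ and Krull dimension $d\geq1$. Put $\eps=(-1)^d$. Define integers $a$ and $\ell\ne0$ by
\[ p_A(t)=\sum_{k\ge0}\dim(A_k)\,t^k,\qquad p_A(t)\sim\ell\,t^a\quad\text{for } t\to\infty. \]
If $A$ is Gorenstein, then its canonical module is $A(a)$ and
\begin{equation}\label{eq:sym}
p_A(1/t)=\eps\,t^{-a}p_A(t),
\end{equation}
so that $\ell=\eps$; see \cite[\S4.4]{BH}. Conversely, a Cohen--Macaulay domain satisfying \eqref{eq:sym} is Gorenstein, by Stanley's theorem \cite[Theorem 4.4]{St}.

For a graded algebra $B$, let $\PP(B)=[(\Spec B\setminus\{0\})/\CC^*]$. This is a proper Deligne--Mumford stack with a line bundle $\calO(1)$. Let $N(\PP(B))$ be the K-group of perfect complexes, modulo the classes $v$ such that $\chi(v\otimes F)=0$ for all coherent sheaves $F$. Here $\chi$ is the Euler characteristic, and all functors are derived. The group $N(\PP(B))$ is free of finite rank (Lemma~\ref{lem:finite}). We put
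\[ \calZ:=\PP(A),\qquad \calY:=\PP(B),\quad\text{where}\quad
B:=\begin{cases}A[z],\ \deg z=a,&\text{if }a>0,\\ A&\text{if }a\le0.\end{cases} \]
For $a>0$ the stack $\calY$ compactifies $[\Spec A/\mu_a]$, and $i\colon\calZ\to\calY$ is the divisor $z=0$. Write $e_k:=[\calO_\calY(-k)]$. Define endomorphisms of $N(\calY)$ by
\[ \tau_0(v):=v(1),\qquad s(v):=v-\chi(v)\,e_0,\qquad \tau_+:=\tau_0s, \]
and subgroups of $N(\calY)$ by
\[ V_0:=N(\calZ),\qquad
V_+:=\begin{cases}V_0\oplus\ZZ e_{a-1}\oplus\dots\oplus\ZZ e_0&\text{if }a>0,\\
\{v\in V_0\mid\chi(v(-j))=0\text{ for }1\le j\le -a\}&\text{if }a\le0.\end{cases} \]
For $a>0$ we embed $V_0$ by $i_*$. Lemma~\ref{lem:V} justifies this and shows that $\tau_0$ preserves $V_0$ and $\tau_+$ preserves $V_+$. Let
\[ \Delta_0(t):=\det(1-t\tau_0|_{V_0}),\qquad \Delta_+(t):=\det(1-t\tau_+|_{V_+}). \]

If $A$ is Gorenstein, let $S$ be the Euler form $\chi_\calZ(y,y')=\chi(y^\vee\otimes y')$ on $V_0$. For $a\le0$ we restrict it to $V_+$. For $a>0$ we extend it to $V_+$ by
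\begin{equation}\label{eq:S}
S(y,e_k)=\eps\chi(y(k)),\qquad S(e_k,y)=0,\qquad S(e_k,e_l)=\dim A_{k-l},
\end{equation}
where $y\in V_0$ and $0\le k,l<a$.

\begin{theorem}\label{thm:main}
\textup{(i)} For every graded algebra $A$ we have
\[ p_A=\frac{\Delta_+}{\Delta_0},\qquad \rk V_+=\rk V_0+a,\qquad \det(\tau_+|_{V_+})=\pm\ell. \]
\textup{(ii)} If $A$ is Gorenstein, then $\tau_0$ and $\tau_+$ are isometries of $(V_0,S)$ and $(V_+,S)$ respectively, and $\tau_0^a$ and $\tau_+^a$ are Coxeter transformations. If moreover the singularity is isolated, then both forms are non-degenerate.
\end{theorem}

For the cone over the rational normal curve of degree $n\ge2$, for instance, $a=-1$ and $\tau_+$ is multiplication by $1-n$ on $V_+\cong\ZZ$. This gives $p_A=(1+(n-1)t)/(1-t)^2$.

\begin{remark}
Adjoining a variable of degree $a$ in order to obtain a trivial canonical sheaf is a device used for hypersurfaces in \cite{EP3} and \cite{Ue}. The definitions of $V_+$ and $S$ are modelled on Orlov's semiorthogonal decompositions \cite{Or}, which we shall not need. For Calabi--Yau complete intersections, the operators $\tau_0$ and $s$ are known as generators of hypergeometric monodromy groups \cite{Go,TU}.
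\end{remark}

\subsection{Surfaces}

Now let $A$ be normal of dimension two, with effective $\CC^*$-action. By \cite[Theorem 5.1]{P} there are a smooth projective curve $Z$ of genus $g$, a divisor $D_0$, points $p_1,\dots,p_r\in Z$ and coprime integers $0<\beta_i<\alpha_i$ such that
\[ A_k=H^0(Z,\calO(D^{(k)})),\qquad D^{(k)}=kD_0+\sum_{i=1}^r\lfloor k\beta_i/\alpha_i\rfloor\,p_i. \]
In other words, $\pi\colon\calZ\to Z$ is an orbifold curve with a point $x_i$ of order $\alpha_i$ over each $p_i$, and $\calO_\calZ(1)=\calO(\pi^*D_0+\sum\beta_ix_i)$. Let $-u\in V_0$ be the class of an ordinary point, and put
\[ E:=[\calO_\calZ]+(1-g)u,\qquad E^i_j:=[\calO_\calZ(-jx_i)]-[\calO_\calZ(-(j+1)x_i)]. \]
The class $E^i_j$ depends only on $j$ modulo $\alpha_i$, and $E^i_0+\dots+E^i_{\alpha_i-1}=-u$.

\begin{theorem}\label{thm:surf}
\textup{(i)} The classes $u$, $E$ and $E^i_j$ with $1\le j<\alpha_i$ form a basis of $V_0$. We have
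\[ \tau_0(u)=u,\qquad \tau_0(E^i_j)=E^i_{j-\beta_i},\qquad
\tau_0(E)=E-(\deg D_0)\,u+\sum_{i=1}^r\sum_{j=1}^{\beta_i}E^i_{-j}, \]
and $\Delta_0=(1-t)^{2-r}\prod_i(1-t^{\alpha_i})$. On this basis $\chi(u)=-1$ and $\chi(E)=\chi(E^i_j)=0$.

\textup{(ii)} If $a>0$, then $\tau_0(e_k)=e_{k-1}$ and $\chi(e_k)=\delta_{k0}+h^1(Z,\calO(D^{(a-k)}))$ for $0\le k<a$, where $e_{-1}=e_{a-1}+\tau_0(E)+(g-1)u$.

\textup{(iii)} Let $A$ be Gorenstein with $a>0$. Then the $E^i_j$ and the $e_k$ are roots of the even lattice $V_+$, and $\langle E,E\rangle=2g-2$. Distinct basis vectors are orthogonal, except that
\begin{gather*}
\langle E^i_j,E^i_{j+1}\rangle=1,\qquad \langle E^i_{\alpha_i-1},E\rangle=1,\qquad
\langle e_k,u\rangle=1,\qquad \langle e_k,E\rangle=-\deg D^{(k)},\\
\langle e_k,e_l\rangle=-\dim A_{|k-l|},\qquad
\langle e_k,E^i_j\rangle=-1\quad\text{if } j\equiv k\beta_i \bmod\alpha_i.
\end{gather*}
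On $V_+$ we have $\tau_+=\tau_0s_{e_0}$ and
\begin{align*}
\tau_0^a&=c_0:=s_{E^1_1}\dotsm s_{E^1_{\alpha_1-1}}\dotsm s_{E^r_1}\dotsm s_{E^r_{\alpha_r-1}}\psi_{u,E},\\
\tau_+^a&=c_+:=c_0\,s_{e_{a-1}}\dotsm s_{e_0}.
\end{align*}
\end{theorem}

For a Fuchsian singularity, $a=1$ and the vectors $u$ and $w=e_0+u$ span a hyperbolic plane orthogonal to $E$ and the basis vectors $E^i_j$. Thus $V_0,V_+,\tau_0,\tau_+$ are exactly those of \cite[\S2]{EP2}. There the polynomials are normalised as $\det(1-t\tau^{-1})$. This makes no difference, since $\tau_0$ and $\tau_+$ preserve non-degenerate forms.

\begin{corollary}\label{cor}
Let $A$ be a normal Gorenstein surface singularity as above, with $a>0$.

\textup{(i)} Put $q=\Delta_{c_+}/\Delta_{c_0|V_0}$. Then $q(t^a)=\prod_{\zeta^a=1}p_A(\zeta t)$. We have $q=p_A$ if and only if $a=1$ or all zeros and poles of $p_A$ in $\CC$ are roots of unity of order prime to $a$.

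\textup{(ii)} The function $p_A$ has at most $a+1$ zeros in the open unit disc, counted with multiplicity. The bound is attained for every $a$.
\end{corollary}

\subsection{Coxeter elements and the Gorenstein property}

\begin{example}\label{ex:E18}
The singularity $x^{10}+y^3+z^2=0$ has weights $3,10,15$, with $a=2$ and $(\alpha_i)=(3,3,5)$. Here $p_A(-1)=3/4$ and $\Delta_0(-1)=4$, so $\Delta_+(-1)=3$. For any Coxeter element $c$, the integer $\Delta_c(-1)=\det(S-S^T)$ is a square; this obstruction is familiar from \cite{LP3}. Hence $p_A\Delta_0$ is not the characteristic polynomial of any Coxeter element.
\end{example}

The last result of this section determines when a formula with Coxeter elements exists for some choice of lattices. Unlike $V_0$ and $V_+$, its diagrams are not canonical: they are built from the rational function $p_A$.

\begin{theorem}\label{thm:iff}
Let the graded algebra $A$ be a Cohen--Macaulay domain of even dimension, for example the coordinate ring of a normal surface singularity with good $\CC^*$-action. The following are equivalent.
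\begin{enumerate}
\item[\textup{(i)}] $A$ is Gorenstein.
\item[\textup{(ii)}] $p_A=\Delta_{\Gamma_+}/\Delta_{\Gamma_0}$ for two diagrams where, if $a\ne0$, the smaller diagram is obtained from the larger by deleting the last $|a|$ vertices.
\item[\textup{(iii)}] $p_A=\Delta_c/\Delta_{c'}$ for Coxeter elements $c,c'$ of two simply laced Coxeter groups.
\item[\textup{(iv)}] $p_A=\Delta_\sigma/\Delta_{\sigma'}$, where each of $\sigma,\sigma'$ either preserves a non-degenerate bilinear form or is a product of reflections and Eichler--Siegel transformations of an even lattice.
\end{enumerate}
\end{theorem}

\section{The proofs}

We first prove Theorem~\ref{thm:main}, treating the formula and the bilinear forms separately. The statements on surfaces then follow from a computation on the orbifold curve. The proof of Theorem~\ref{thm:iff} is independent of these arguments.

\subsection{The quotient of characteristic polynomials}

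\begin{lemma}\label{lem:finite}
For every graded algebra $B$, the group $N(\PP(B))$ is free of finite rank.
\end{lemma}

\begin{proof}
There is a morphism $f\colon\calY'\to\PP(B)$, from a finite disjoint union of smooth proper Deligne--Mumford quotient stacks, such that $f_*$ is surjective on K-groups of coherent sheaves. Indeed, by d\'evissage we may assume that $B$ is reduced. Take a $\CC^*$-equivariant resolution of $\Spec B\setminus\{0\}$. Every class then differs from a push-forward by a class supported on a fixed closed substack of smaller dimension, and we conclude by induction.

We have $\chi(v\otimes f_*F)=\chi(f^*v\otimes F)$. By the Riemann--Roch theorem for such stacks \cite{To}, this number is a bilinear function of the Chern characters of $f^*v$ and $F$ in the complex cohomology of the inertia stack of $\calY'$, which is finite-dimensional. So the linear forms $\chi(-\otimes F)$, for $F$ coherent on $\PP(B)$, span a space of finite dimension. Finitely many of them therefore embed $N(\PP(B))$ into some $\ZZ^n$.
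\end{proof}

For any graded algebra $B$, the function $k\mapsto\chi(\calO_{\PP(B)}(k))$ on $\ZZ$ is the quasi-polynomial which agrees with $\dim B_k$ for large $k$ \cite[Theorem 4.4.3]{BH}. For a quasi-polynomial $P$, the series $\sum_{k\ge0}P(k)t^k$ and $-\sum_{k<0}P(k)t^k$ represent the same rational function. So the expansion of $p_B$ at infinity is
\begin{equation}\label{eq:infty}
p_B(t)=\sum_{k\in\ZZ}\big(\dim B_k-\chi(\calO_{\PP(B)}(k))\big)\,t^k.
\end{equation}
From now on $B$ is the algebra of Section~\ref{sec:results}. For $a>0$ we have $p_B=p_A/(1-t^a)$, so $p_B$ has degree $\min(a,0)$ in all cases. Thus \eqref{eq:infty} gives
\begin{equation}\label{eq:chi}
\chi(\calO_\calY(k))=\dim B_k\ \text{ for }k>\min(a,0),\qquad
\chi(\calO_\calY)=\begin{cases}1+\ell&\text{if }a>0,\\ 1-\ell&\text{if }a=0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:V}
\textup{(i)} Let $a>0$. Then $i_*\colon N(\calZ)\to N(\calY)$ is well defined and injective, and the sum defining $V_+$ is direct. Both $\tau_0$ and $\tau_+$ preserve $V_+$, and $\tau_0$ permutes the basis $e_0,\dots,e_{a-1}$ of $V_+/V_0$ cyclically.

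\textup{(ii)} Let $a=-n<0$. Then $V_0=V_+\oplus\ZZ e_{-1}\oplus\dots\oplus\ZZ e_{-n}$. The map $\tau_+$ preserves $V_+$ and is nilpotent on $V_0/V_+$.
\end{lemma}

\begin{proof}
(i) Since $\calZ$ is a Cartier divisor, $i_*$ preserves perfect complexes and $i^*$ preserves bounded ones. We have $\chi(i_*y\otimes F)=\chi(y\otimes i^*F)$. The sheaf on $\calZ$ given by a graded $A$-module $M$ is the pull-back of the sheaf given by $M[z]$. Hence $i_*$ is well defined and injective.

The sheaf $F_j$ given by the $B$-module $\CC[z](j)$ is supported away from $\calZ$, so $\chi(-\otimes F_j)$ vanishes on $V_0$. Moreover $\chi(e_k\otimes F_j)=\delta_{jk}$ for $0\le j,k<a$, so the sum is direct. The remaining claims follow from $\tau_0(e_k)=e_{k-1}$ and from the exact sequence of the divisor $\calZ$, which gives
\begin{equation}\label{eq:e-1}
e_{-1}=e_{a-1}+[\calO_\calZ(1)].
\end{equation}

(ii) By \eqref{eq:chi}, $\chi(\calO)=1$ and $\chi(\calO(-j))=0$ for $0<j<n$. So the matrix $(\chi(\calO(k-j)))_{1\le j,k\le n}$ is unitriangular, which gives the decomposition. Next,
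\[ \chi((\tau_+v)(-j))=\chi(v(1-j))-\chi(v)\chi(\calO(1-j)) \]
is zero for $j=1$ and equals $\chi(v(1-j))$ for $2\le j\le n$. Let $W_m\subset V_0$ be defined by $\chi(v(-j))=0$ for $1\le j\le m$. Then $\tau_+W_m\subset W_{m+1}$ for $0\le m<n$, while $W_0=V_0$ and $W_n=V_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
As in \cite[\S18]{L1} and \cite{EP2}, we use that $\tau_+-\tau_0$ has rank at most one. Let $W$ be the larger of $V_0$ and $V_+$. It contains $e_0$ and is preserved by $\tau_0$ and $\tau_+$. On $W\otimes\ZZ[\![t]\!]$ we have
\[ (1-t\tau_0)^{-1}(1-t\tau_+)\,v=v+\chi(v)f,\qquad f=\sum_{k\ge1}t^k[\calO_\calY(k)]. \]
This operator has determinant $1+\chi(f)$, which is $p_B$ by \eqref{eq:chi}. Hence
\[ \det(1-t\tau_+|_W)=p_B(t)\det(1-t\tau_0|_W). \]
By Lemma~\ref{lem:V}, the left side is $\Delta_+$. The right side is $p_B(1-t^a)\Delta_0$ for $a>0$ and $p_B\Delta_0$ for $a\le0$, so it is $p_A\Delta_0$ in both cases.

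The rank of $V_+$ is given by Lemma~\ref{lem:V}. Since $\tau_0$ is an automorphism of $V_0$, the polynomial $\Delta_0$ has degree $\rk V_0$ and leading coefficient $\pm1$. So $\Delta_+$ has degree $\rk V_+$ and leading coefficient $\pm\ell$.
\end{proof}

\subsection{Gorenstein singularities}

Let $A$ be Gorenstein. Then $\calZ$ is Gorenstein of dimension $d-1$ with dualising sheaf $\calO(a)$. For $a>0$, the stack $\calY$ is Gorenstein of dimension $d$ with trivial dualising sheaf. Serre duality for perfect complexes gives
\begin{equation}\label{eq:serre}
\chi_\calZ(v,w)=-\eps\chi_\calZ(w,v(a)),\qquad\text{and}\quad \chi_\calY(v,w)=\eps\chi_\calY(w,v)\ \text{ if }a>0.
\end{equation}
In particular the Euler forms descend to the groups $N$ in both variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Clearly $\tau_0$ preserves $\chi_\calZ$, and $\tau_0^a$ is a Coxeter transformation by \eqref{eq:serre}. Since $\ell=\eps$, part (i) shows that $\tau_+$ is an automorphism of $V_+$.

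\emph{The case $a\le0$.} For $v,w\in V_+$ we have
\[ S(sv,sw)-S(v,w)=\chi(w)\big((\chi(\calO)-1)\chi(v)+\eps\chi(v(a))\big). \]
For $a=0$ this vanishes because $\chi(\calO)=1-\eps$. For $a<0$ it vanishes because $\chi(\calO)=1$ and $\chi(v(a))=0$. So $\tau_+$ is an isometry. Put $n=-a$. The difference $\tau_+^nv-v(n)$ is a combination of $e_{-1},\dots,e_{-n}$, and $S(e_{-j},w)=\chi(w(-j))=0$ for $1\le j\le n$. Hence
\[ S(\tau_+^nv,w)=S(v(n),w)=-\eps S(w,v). \]
Replacing $v$ by $\tau_+^av$ shows that $\tau_+^a$ is a Coxeter transformation.

\emph{The case $a>0$.} For $v\in V_+$ we have $\tau_0^av-v=i_*(i^*v)(a)\in V_0$. By \eqref{eq:serre} and adjunction, for $y\in V_0$,
\begin{equation}\label{eq:T0}
S(y,\tau_0^av-v)=-\eps\chi_\calZ(i^*v,y)=-\eps\chi_\calY(v,y)=-\chi_\calY(y,v).
\end{equation}
For $v\in V_0$ the left side is $\langle y,v\rangle$, by \eqref{eq:serre}. Comparing \eqref{eq:S} with \eqref{eq:chi} for the pairs involving some $e_k$, we obtain
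\begin{equation}\label{eq:forms}
\langle v,w\rangle=-\chi_\calY(v,w)\quad\text{for all }v,w\in V_+.
\end{equation}
Put $s_k=\tau_0^{-k}s\tau_0^k$. Then $s_k(v)=v-\chi(v(k))e_k=v+\langle e_k,v\rangle e_k$, and
\begin{equation}\label{eq:power}
\tau_+^a=\tau_0^a\,s_{a-1}\dotsm s_1s_0.
\end{equation}
By \eqref{eq:T0} and \eqref{eq:forms}, Lemma~\ref{lem:prod} applies to the blocks $V_0,\ZZ e_{a-1},\dots,\ZZ e_0$ and the maps $\tau_0^a,s_{a-1},\dots,s_0$. So $\tau_+^a$ is a Coxeter transformation.

To see that $\tau_+$ preserves $S$, let $U$ be spanned by $V_0$ and $e_1,\dots,e_{a-1}$, and let $v,w\in U$. It is clear from \eqref{eq:S} that $S(\tau_0v,\tau_0w)=S(v,w)$. The class $e=e_{-1}=\tau_0^ae_{a-1}$ lies in $e_{a-1}+V_0$. By \eqref{eq:T0} we have $S(y,e)=S(y,e_{a-1})-\chi_\calY(y,e_{a-1})=0$ for $y\in V_0$. Also $S(e_k,e)=\delta_{k,a-1}$ for $0\le k<a$. Therefore
\[ S(\tau_0v,e)=0,\qquad S(e,e)=1,\qquad S(e,\tau_0w)=\chi_\calY(e,\tau_0w)=\chi(w). \]
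Now $\tau_+v=\tau_0v-\chi(v)e$ and $\tau_+e_0=-\eps e$. This gives
\begin{align*}
S(\tau_+v,\tau_+w)&=S(v,w), & S(\tau_+v,\tau_+e_0)&=\eps\chi(v)=S(v,e_0),\\
S(\tau_+e_0,\tau_+w)&=0=S(e_0,w), & S(\tau_+e_0,\tau_+e_0)&=1=S(e_0,e_0).
\end{align*}

Finally, if the singularity is isolated, then $\calZ$ is smooth and all coherent sheaves on it are perfect. So $S$ is non-degenerate on $V_0$, by the definition of $N(\calZ)$. The Gram matrix on the larger of $V_0$ and $V_+$ is block triangular. Its diagonal blocks are the Gram matrix on the smaller one and a unitriangular matrix. Hence $S$ is non-degenerate on $V_+$ as well.
\end{proof}

\subsection{Surface singularities}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
(i) The K-group of $\calZ$ is generated by $\calO_\calZ$ and the simple sheaves. The numerical classes of the latter are $-u$ and the $E^i_j$, so the listed classes generate $V_0$. From $\pi_*\calO(mx_i)=\calO(\lfloor m/\alpha_i\rfloor p_i)$ we get $\chi(E^i_j)=1$ for $j\equiv0$, and $\chi(E^i_j)=0$ otherwise. The same formula gives, for $1\le j,k<\alpha_i$,
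\[ \chi_\calZ(E^i_j,E^i_k)=\delta_{jk}-\delta_{j+1,k},\qquad
\chi_\calZ(E^i_j,E)=-\delta_{j,\alpha_i-1},\qquad \chi_\calZ(E,E^i_j)=0. \]
Classes supported at different points are orthogonal, and Riemann--Roch on $Z$ gives \eqref{eq:block} as well as $\chi(E)=0$. So the Gram matrix of
\begin{equation}\label{eq:order}
E^1_1,\dots,E^1_{\alpha_1-1},\ \dots,\ E^r_1,\dots,E^r_{\alpha_r-1},\ (E,u)
\end{equation}
is block upper triangular, with blocks as in Example~\ref{ex:blocks}. In particular these classes form a basis. The formulas for $\tau_0$ follow from the description of $\calO_\calZ(1)$. The map $\tau_0$ fixes $u$, and it fixes $E$ modulo classes of rank zero. It permutes $E^i_0,\dots,E^i_{\alpha_i-1}$ in a single cycle, and the sum of these classes is $-u$. This yields $\Delta_0$.

(ii) The formula for $e_{-1}$ is \eqref{eq:e-1}. By \eqref{eq:infty}, the expansion of $p_A$ at infinity is $\sum_{m\le a}h^1(\calO(D^{(m)}))t^m$. Multiply by $(1-t^a)^{-1}=-t^{-a}-t^{-2a}-\dotsb$ and apply \eqref{eq:infty} to $B$ to find $\chi(e_k)$.

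(iii) The products are read off from the Gram matrix above and \eqref{eq:S}, using $\chi(E(k))=\deg D^{(k)}$ and $E^i_j(k)=E^i_{j-k\beta_i}$. We have seen that $s_k=s_{e_k}$. Apply Lemma~\ref{lem:prod} to the blocks \eqref{eq:order} followed by $e_{a-1},\dots,e_0$. It shows that $c_+$ is a Coxeter transformation of $(V_+,S)$. As $S$ is non-degenerate, $c_+=\tau_+^a$. Then $c_0=\tau_0^a$ by \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Write $p_A=\prod_{\lambda\in\Lambda}(1-\lambda t)^{m_\lambda}$ with $\Lambda\subset\CC^*$ finite and all $m_\lambda\neq0$. By Theorems~\ref{thm:main} and~\ref{thm:surf}, $q=\prod_{\lambda}(1-\lambda^at)^{m_\lambda}$, which is the first claim. Suppose that $a\ge2$ and $q=p_A$. Then $\Lambda$ is contained in its image under $\lambda\mapsto\lambda^a$, so this map permutes $\Lambda$. Hence all $\lambda\in\Lambda$ satisfy $\lambda^{a^n-1}=1$ for some $n\ge1$. The converse holds because $m_\lambda$ is constant on Galois orbits.

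(ii) Let $P\subset V_+\otimes\RR$ be the real subspace belonging to the generalised eigenspaces of $\tau_+$ with $|\lambda|>1$. The number of zeros in question is $\dim P$. The isometries $\tau_+^{-k}$ tend to zero on $P$, so $\langle-,-\rangle$ vanishes on $P$. On the other hand, $e_0$ and the basis vectors $E^i_j$ span a negative definite subspace, of type $A_1\oplus\bigoplus_iA_{\alpha_i-1}$ and of codimension $a+1$. Thus $\dim P\le a+1$.

For sharpness, take $g=1$, $D_0=0$ and $r\ge5$ points with $(\alpha_i,\beta_i)=(a+1,1)$. Then
\[ p_A=\frac{1+(r-2)t^{a+1}+t^{2a+2}}{(1-t)(1-t^{a+1})}. \]
This function has degree $a$ and satisfies \eqref{eq:sym}, so $A$ is Gorenstein. It has $a+1$ zeros in the open unit disc.
\end{proof}

For $a=1$ and $g=0$, the bound in (ii) is due to Lenzing and de la Pe\~na \cite{LP2}.

\subsection{Construction of diagrams}

Put $\xi=t/(1+t)^2$. For a diagram $\Gamma$ with matrix $S$ and a vector $v$ with entries in $\{0,\pm1\}$, define
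\[ \rho(\Gamma,v):=(1+t)\,v^T(S+tS^T)^{-1}v\ \in\ZZ[\![t]\!]. \]
If $\Gamma_v$ is the diagram with matrix $\left(\begin{smallmatrix}S&v\\0&1\end{smallmatrix}\right)$, then taking a Schur complement gives
\begin{equation}\label{eq:ext}
\Delta_{\Gamma_v}/\Delta_\Gamma=(1+t)\big(1-\xi\rho(\Gamma,v)\big).
\end{equation}
Let $\calR$ be the set of all functions $\rho(\Gamma,v)$. We study it through its closure properties, as Salez \cite{Sa} does for the analogous functions of rooted trees.

\begin{proposition}\label{prop:R}
The set $\calR$ contains $f(\xi)/h(\xi)$ for all $f,h\in\ZZ[\xi]$ with $h(0)=1$.
\end{proposition}

\begin{proof}
Disjoint unions show that $\calR$ is closed under addition. A single vertex gives $0,1\in\calR$.

Next, take ten vertices, arranged in consecutive pairs $P_1,\dots,P_5$. For $m=1,\dots,4$, join each vertex of $P_m$ to each vertex of $P_{m+1}$ by a solid edge. Join each vertex of $P_1$ to each vertex of $P_5$ by a dashed edge. Let $\mathbf 1=(1,\dots,1)^T$. Then $S\mathbf 1=S^T\mathbf 1=v$, where $v$ is $1$ on $P_1\cup P_5$ and $-1$ elsewhere. So $\rho(\Gamma,v)=v^T\mathbf 1=-2$. It follows that the additive group $\calG:=\calR\cap(-\calR)$ contains $1$.

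Now let $(\Gamma_1,v_1)$ and $(\Gamma_2,v_2)$ be given, and put $\rho_2=\rho(\Gamma_2,v_2)$. Let $b$ be a further vector on $\Gamma_1$ with entries in $\{0,\pm1\}$, and let $\Gamma$ be the diagram with matrix
\[ S=\begin{pmatrix}S_1&bv_2^T\\0&S_2\end{pmatrix}. \]
With $M=S_1+tS_1^T$, the upper left block of $(S+tS^T)^{-1}$ is $\big(M-\frac{t}{1+t}\rho_2\,bb^T\big)^{-1}$. Write $[v,w]=(1+t)v^TM^{-1}w$. Inverting this rank one perturbation of $M$ gives
\begin{equation}\label{eq:glue}
\rho\big(\Gamma,(v_1,0)\big)=[v_1,v_1]+\frac{\xi\rho_2\,[v_1,b]\,[b,v_1]}{1-\xi\rho_2\,[b,b]}.
\end{equation}
We use this twice, for an arbitrary $\rho\in\calG$.

First take $b=v_1$ with $[v_1,v_1]=\pm1$, and $\rho_2=\pm\rho$ with the same sign. Then \eqref{eq:glue} equals $\pm1/(1-\xi\rho)$. So $1/(1-\xi\rho)\in\calG$.

Secondly, choose $(\Gamma',v')$ and $(\Gamma'',v'')$ with values $1$ and $-1$. Take $\Gamma_1=\Gamma'\sqcup\Gamma''$, $v_1=(v',0)$, $b=(v',v'')$ and $\rho_2=\pm\rho$. Then $[b,b]=0$ and the other three brackets are $1$, so \eqref{eq:glue} equals $1\pm\xi\rho$. Adding $-1$, we get $\xi\rho\in\calG$.

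Thus $\calG$ is a $\ZZ[\xi]$-module containing $1$. By the first operation it contains $1/h$ whenever $h\in\ZZ[\xi]$ and $h(0)=1$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(i)$\Rightarrow$(ii). Write $p_A=P/Q$ with $Q=\prod_{j=1}^d(1-t^{d_j})$, where the $d_j$ are the degrees of a homogeneous system of parameters. Since $d$ is even, $Q$ is palindromic. By \eqref{eq:sym}, so is $P$. A palindromic polynomial of degree $n$ in $\ZZ[t]$ is an integral combination of the polynomials $t^j(1+t)^{n-2j}=(1+t)^n\xi^j$. As $P(0)=Q(0)=1$, we get
\[ p_A=(1+t)^a f(\xi)/h(\xi),\qquad f,h\in\ZZ[\xi],\quad f(0)=h(0)=1. \]
By Proposition~\ref{prop:R} there is a pair $(\Gamma,v)$ with $\rho(\Gamma,v)=(h-f)/(\xi h)$. By \eqref{eq:ext},
\[ p_A=(1+t)^{a-1}\Delta_{\Gamma_v}/\Delta_\Gamma. \]
An isolated vertex contributes a factor $1+t$. If $a\ge1$, let $\Gamma_0=\Gamma$ and let $\Gamma_+$ be $\Gamma_v$ followed by $a-1$ isolated vertices. If $a=0$, let $\Gamma_+=\Gamma_v$ and let $\Gamma_0$ be $\Gamma$ followed by one isolated vertex. If $a<0$, apply the first construction to $1/p_A$.

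(ii)$\Rightarrow$(iii). We use the double cover of a signed graph, as in \cite{BL}. Write the matrix of a diagram $\Gamma$ as $1-N'+N''$, where $N'$ and $N''$ record the solid and the dashed edges. Let $|\Gamma|$ and $\widetilde\Gamma$ be the diagrams with matrices
\[ 1-N'-N''\qquad\text{and}\qquad
1-N'\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}-N''\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}, \]
the latter in lexicographic order. Neither has dashed edges. Diagonalising the last $2\times2$ matrix shows that $\Delta_{\widetilde\Gamma}=\Delta_{|\Gamma|}\Delta_\Gamma$. So the Coxeter elements of $\widetilde\Gamma_+\sqcup|\Gamma_0|$ and $\widetilde\Gamma_0\sqcup|\Gamma_+|$ have the required property.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). The eigenvalues of a map preserving a non-degenerate form, counted with multiplicity, are invariant under inversion. The same holds for a product of reflections and Eichler--Siegel transformations, because it is an isometry which fixes the radical pointwise. Hence $p_A(1/t)=\pm t^{-a}p_A(t)$. The sign is $(-1)^d$, since $p_A$ has a pole of order $d$ at $t=1$. By Stanley's theorem, $A$ is Gorenstein.
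\end{proof}

\section{The interpretation: Functors without a smoothing}

The functors of \cite[\S4]{EP2} live on a K3 surface which arises from a smoothing of the singularity. This requires $\sum_i(\alpha_i-1)\le19$. We keep the singular point and work with perfect complexes, for which Serre duality still holds.

Let $A$ be Gorenstein of dimension $d\ge2$. For $F\in\Perf(\calY)$, let $\TTT(F)$ be the cone of the evaluation map $\Hom^\bullet(\calO_\calY,F)\otimes\calO_\calY\to F$. Put
\[ \varphi_0:=-\otimes\calO_\calY(1),\qquad \varphi_+:=\varphi_0\TTT. \]
For $a>0$, let $\DDD_0\subset\Perf(\calY)$ be the full triangulated subcategory generated by $i_*\Perf(\calZ)$, and let $\DDD_+$ be generated by $\DDD_0$ and all $\calO_\calY(k)$. For $a\le0$, let $\DDD_0=\Perf(\calZ)$ and $\DDD_+=\langle\calO(1),\dots,\calO(-a)\rangle^\perp\subset\DDD_0$.

\begin{theorem}\label{thm:functor}
The images of $K(\DDD_0)$ and $K(\DDD_+)$ in $N(\calY)$ are $V_0$ and $V_+$. The functors $\varphi_0$ and $\varphi_+$ are autoequivalences of $\DDD_0$ and $\DDD_+$ respectively, and they induce $\tau_0$ and $\tau_+$. For $a\ge0$ the category $\Perf(\calY)$ is Calabi--Yau and $\TTT$ is a spherical twist.
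\end{theorem}

\begin{proof}
The statements on $\DDD_0$ and $\varphi_0$ are clear, and $\TTT$ induces $s$ by definition. Let $m=\dim\calY\ge1$ and $b=\min(a,0)$. As $B$ is Gorenstein with canonical module $B(b)$, we have
\[ H^0(\calO_\calY(k))=B_k,\qquad H^m(\calO_\calY(k))=B_{b-k}^*, \]
and all other cohomology of $\calO_\calY(k)$ vanishes. The Serre functor of $\Perf(\calY)$ is $F\mapsto F(b)[m]$.

Let $a\ge0$. Then the Serre functor is $[m]$ and $\Hom^\bullet(\calO_\calY,\calO_\calY)=\CC\oplus\CC[-m]$, so $\calO_\calY$ is spherical. In an idempotent complete algebraic triangulated category with finite-dimensional $\Hom^\bullet$, the twist along a spherical object is an autoequivalence \cite{ST,HKP}. Since $\calO_\calY\in\DDD_+$, the defining triangle shows that $F\in\DDD_+$ if and only if $\TTT F\in\DDD_+$. Also $\varphi_0\DDD_+=\DDD_+$, so $\varphi_+$ is an autoequivalence of $\DDD_+$. The image of $K(\DDD_+)$ is generated by $V_0$ and all $e_k$, and hence equals $V_+$.

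Let $a=-n<0$. Any $n$ consecutive line bundles $\calO(k)$ form an exceptional collection. So we have a semiorthogonal decomposition $\DDD_0=\langle\DDD_+,\calO(1),\dots,\calO(n)\rangle$, and the image of $K(\DDD_+)$ is $V_+$ by Lemma~\ref{lem:V}. The functor $\TTT$ is the left mutation through the exceptional object $\calO$, which is an equivalence ${}^\perp\calO\to\calO^\perp$ \cite{Bo}. By Serre duality, ${}^\perp\calO=\calO(n)^\perp$. For $0<j<n$ we have $\Hom^\bullet(\calO(j),\calO)=0$, and so $\Hom^\bullet(\calO(j),\TTT F)=\Hom^\bullet(\calO(j),F)$. Therefore $\TTT$ restricts to an equivalence from $\DDD_+$ to $\langle\calO,\dots,\calO(n-1)\rangle^\perp=\varphi_0^{-1}\DDD_+$.
\end{proof}

\begin{remark}
For a Fuchsian singularity, $\calY$ is the natural compactification of $\Spec A$, with its quotient singularities at infinity regarded as orbifold points. By \eqref{eq:forms}, the form on $V_+$ is the negative Euler form. So for every Fuchsian singularity, the Coxeter elements of \cite{EP2} lift to autoequivalences of $2$-Calabi--Yau categories.
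\end{remark}

\begin{remark}
For $a\le0$, functors of the form $\varphi_+$ are known. They are the rotation functors of Kuznetsov \cite{Ku}, and they occur in \cite{KMV} in the description of the degree shift on the graded singularity category.
\end{remark}

\end{document}
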